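# The tractability threshold for Hamilton ℓ-cycles in dense hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k-\ell$ divide $k$. We show that Hamilton $\ell$-cycles in $k$-graphs of minimum codegree $\delta n$ can be detected in polynomial time when $\delta>\frac1{2(k-\ell)}$, and that the problem is NP-complete when $\delta<\frac1{2(k-\ell)}-\frac1k$. For $\ell=k/2$ the first bound meets the known hardness bound $1/k$, so the threshold is determined exactly. For $2$-cycles in $4$-graphs it is $1/4$. Our results answer a question of Garbe and Mycroft for all $k$ and $\ell$.

## 1. Introduction

A *Hamilton $\ell$-cycle* in a $k$-graph is a cyclic ordering of all the vertices, covered by edges of $k$ consecutive vertices, with successive edges sharing exactly $\ell$ vertices. For $k\ge3$, let $\mathrm{HAM}(k,\ell,\delta)$ be the problem of deciding whether there is such a cycle in an $n$-vertex $k$-graph whose $(k-1)$-sets all lie in at least $\delta n$ edges.

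### Previous results

Karpiński, Ruciński and Szymańska [9] (see [5, Theorem 1.2]) proved NP-completeness for
$$\delta<\frac1{\lceil k/(k-\ell)\rceil(k-\ell)}.$$
If $k-\ell$ does not divide $k$, this is also the Dirac threshold, above which the cycle always exists for large $n$ divisible by $k-\ell$ [11]. That case is therefore settled.

If $k-\ell$ divides $k$, the hardness bound is $1/k$, while the Dirac threshold is $1/2$ [14]. The following was known inside this gap.

* Garbe and Mycroft [5] proved that $\mathrm{HAM}(k,k-1,\delta)$ is NP-complete for all $\delta<1/2$, but that $\mathrm{HAM}(4,2,1/2-\varepsilon)\in\mathrm P$ for some $\varepsilon>0$. They asked for which other pairs $(k,\ell)$ tractability begins significantly below the Dirac threshold.
* Gan, Han and Wang [4] proved that $\mathrm{HAM}(4,2,\delta)\in\mathrm P$ for all $\delta>1/3$.

To our knowledge, the whole gap was open for every other pair.

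### New results

**Theorem 1.** *If $k-\ell\ge2$ divides $k$ and $\delta>\frac1{2(k-\ell)}$, then $\mathrm{HAM}(k,\ell,\delta)\in\mathrm P$.*

**Theorem 2.** *If $k-\ell\ge2$ divides $k$ and $\delta<\frac1{2(k-\ell)}-\frac1k$, then $\mathrm{HAM}(k,\ell,\delta)$ is NP-complete.*

Assuming $\mathrm P\ne\mathrm{NP}$, these have three consequences.

1. For every even $k\ge4$, the tractability threshold for Hamilton $k/2$-cycles is exactly $1/k$.
2. Tractability begins strictly below the Dirac threshold if and only if $k-\ell\ge2$ divides $k$. This answers the question of Garbe and Mycroft.
3. For $k\ge5(k-\ell)$ with $k-\ell$ dividing $k$, the problem stays hard strictly above the space barrier $1/k$. Perfect matchings, in contrast, are tractable there [8, 10].

Two things remain open. When $k-\ell\ge2$ divides $k$ and $k\ge3(k-\ell)$, we locate the threshold only within an interval of length at most $1/k$. Also, our compactness argument gives no explicit exponent for the running time.

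### Method

The algorithm tests a relaxation in which a closed walk need only visit each part of a bounded partition the right number of times (Section 2). Sections 3 and 4 turn such a walk into a Hamilton cycle. They use absorption [14], reachability [12], lattices [8, 10] and swap absorbers [13], as in [4].

The main obstacle is that a single component may have a space barrier even when the codegree is far above $n/k$. Section 5 shows that any such barrier forces an exact structure with at most three vertex classes. Its comparison of neighbourhoods generalises an argument of [4] for $k=4$. Section 6 completes the proof of Theorem 1, and Section 7 proves Theorem 2.

## 2. The algorithm

Put $s=k-\ell\ge2$ and $k=rs$, so $r\ge2$. Until Section 7, $\delta>1/(2s)$, and hence $k\delta>1$. Let $H$ be a $k$-graph on an $n$-set $V$ with minimum codegree at least $\delta n$. We write unions by juxtaposition. A *completion* of a $(k-1)$-set is a vertex extending it to an edge.

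A *block* is an $s$-set, and a *state* is a sequence of $r-1$ disjoint blocks. An *arc* is a sequence $(S_1,\dots,S_r)$ of disjoint blocks whose union is an edge. We direct it from $(S_1,\dots,S_{r-1})$ to $(S_2,\dots,S_r)$, obtaining a digraph $D(H)$. The rotations of an arc form a closed walk, so the components of $D(H)$ are strongly connected.

We regard a walk as a sequence of blocks and call its arcs *windows*. It is a *path* if its blocks are pairwise disjoint. A Hamilton $\ell$-cycle is precisely a closed walk whose blocks partition $V$.

For a partition $\mathcal P$, the *index vector* $\mathbf i(\cdot)\in\mathbb Z^{\mathcal P}$ counts the vertices in each part, with multiplicity in the case of walks. The *shape* of an arc is the sequence of index vectors of its blocks.

**Definition.** A *$(\mathcal P,L)$-tour* is a closed walk $W$ with the following properties, where a window is *rare* if its shape occurs at most $L$ times in $W$.

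* **(T1)** $\mathbf i(W)=\mathbf i(V)$.
* **(T2)** The blocks of $W$ lying within $L$ steps of rare windows are pairwise disjoint.

A Hamilton cycle is a tour for all $\mathcal P$ and $L$. We now specify which partitions to test.

Two vertices are *twins* in a family if transposing them preserves the family. This is an equivalence relation. For a set $\mathcal F$ of arcs, let $\Sigma(\mathcal F)$ be the family of its states, with the order of the blocks forgotten. Let $G(\mathcal F,a)$ be the graph joining $u$ to $u'$ if at least $a$ arcs of $\mathcal F$ contain $u$ and remain in $\mathcal F$ when $u$ is replaced by $u'$.

Singletons are *$L$-basic* sets. Further, whenever $|X_0|\le L$ and $\mathcal C$ is a union of at most $L$ components of $D(H-X_0)$, the following sets are $L$-basic:

* the twin classes of $\Sigma(\mathcal C)$;
* for each vertex $x$ and integers $0\le a,b\le n^k$, the set of vertices having at least $b$ common neighbours with $x$ in $G(\mathcal C,a)$.

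We say that $H$ *passes test $L$* if it has a $(\mathcal P,L)$-tour for every partition $\mathcal P$ generated by at most $L$ such sets.

**Theorem 3.** *There is $L=L(k,\ell,\delta)$ such that, for $n\ge L$, the $k$-graph $H$ has a Hamilton $\ell$-cycle if and only if it passes test $L$.*

*Proof of Theorem 1.* For fixed $L$, the relevant partitions can be listed in polynomial time. To test for a tour, enumerate the number of windows of each shape, subject to (T1). Also enumerate the positions of the boundedly many rare windows and the blocks within $L$ steps of them, subject to (T2). Fill the remaining positions by dynamic programming, storing the first state, the current state, and the number of windows of each shape so far. Each table has polynomial size. Inputs with $n<L$ are handled by brute force. ∎

## 3. Turning walks into paths

### Conventions

Suppose Theorem 3 is false. Then for each $L$ there is a non-Hamiltonian $H=H_L$ with $n\ge L$ that passes test $L$. Fix a non-principal ultrafilter on the indices $L$, in the spirit of [2].

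In Sections 3–6, every object is a sequence indexed by $L$. Statements are asserted for a set of indices in the ultrafilter, and limits and $O,o,\Omega$ are taken along it. Thus every positive quantity is either *bounded* or *unbounded* (tends to infinity). Bounded quantities are less than $L$, and a choice among boundedly many options may be taken to be constant. The letters $\beta,\gamma,\varepsilon,\eta,\rho$ denote positive constants.

A family of objects with $j$ vertices each is *dense* if it has size $\Omega(n^j)$, and *negligible* otherwise. "Almost all" means all but a negligible family. A vertex set $A$ has *density* $d(A)=\lim|A|/n$. We use three standard facts.

* **Diagonalisation.** If each of countably many increasingly strong conditions can be satisfied, then one sequence satisfies them all. Also, a statement proved for all sequences of choices holds uniformly, since we may make the worst choice at each index.
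* **Markov's inequality.** If a family of pairs $(x,y)$ is negligible, then so is its fibre over almost every $x$.
* **Supersaturation** [3]. A dense family of tuples contains a dense family of blow-ups of any fixed size. Hence it contains a blow-up of unbounded size.

### The connecting lemma

A *system* is a non-empty set $\mathcal F$ of arcs, closed under rotation, in which every state that occurs has $\Omega(n^s)$ out-arcs. If $X_0$ is bounded, then every non-empty union of components of $D(H-X_0)$ is a system. Each such component has $\Omega(n^{k-s})$ states, so there are boundedly many of them.

Let $\lambda$ map the vertices to an abelian group of bounded order. The *label* of a walk is the sum of $\lambda$ over its blocks after the initial state. A *node* is a pair $(x,g)$, where $x$ is a state of $\mathcal F$ and $g$ is a group element. An arc from $x$ to $x'$ with last block $S$ lifts to the arcs $(x,g)\to(x',g+\lambda(S))$. Disjointness always refers to vertices of $H$.

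**Lemma 4.** *Let $\mathcal F$ be a system and let $\lambda$ be as above.*

*(a) Almost all nodes can be partitioned into boundedly many sets $\mathcal D_i$ so that almost every arc lies within some $\mathcal D_i$, and any two disjoint nodes of the same $\mathcal D_i$ are joined by $\Omega(n)$ internally disjoint paths of bounded length.*

*(b) There are a bounded vertex set $X$ and a vertex set $R$ of size $o(n)$ with the following property. For every $\mathcal F$-walk that avoids $X$ and has disjoint end states, there are unboundedly many internally disjoint $\mathcal F$-paths of bounded length with the same end states, the same label, and interior in $R$.*

*Proof.* (a) By rotation, each node has equal in-degree and out-degree, and this degree is $\Theta(n^s)$. So a random walk of $r-1$ steps, forwards or backwards, ends at any given node with probability $O(n^{s-k})$.

Call a set of nodes *closed* if negligibly many arcs leave it. Equally many arcs enter it, so the closed sets form a Boolean algebra. Almost all $(r-1)$-step walks starting in a dense closed set stay in it. Hence all dense closed sets have size at least $cn^{k-s}$, for one constant $c>0$. Modulo negligible sets, the algebra therefore has finitely many atoms.

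Let $\mathcal A$ and $\mathcal B$ be dense subsets of one atom. By diagonalisation, for every $\varepsilon$ there is $\beta$ such that any split of the atom into two sets of size at least $\varepsilon n^{k-s}$ has $\beta n^k$ arcs in each direction. Starting from $\mathcal A$, repeatedly add the nodes of the atom that receive at least $\beta'n^s$ arcs from the current set, where $\beta'\ll\beta$. If $\varepsilon$ is small, a bounded number of rounds captures a dense part of $\mathcal B$. So there is a dense family of walks of some bounded length from $\mathcal A$ to $\mathcal B$.

Obtain $\mathcal D_i$ from the $i$th atom by deleting the negligibly many nodes whose forward or backward $(r-1)$-step walk ends in that atom with probability below $1/2$. Given disjoint $\xi,\xi'\in\mathcal D_i$, apply the previous paragraph to the forward ends from $\xi$ and the backward ends from $\xi'$. Almost all the resulting walks give paths from $\xi$ to $\xi'$, and a greedy choice gives $\Omega(n)$ internally disjoint ones.

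(b) Consider the paths from $\mathcal D_i$ to $\mathcal D_j$ with $3r-3$ or $3r-2$ blocks. Write $i\to j$ if there are unboundedly many disjoint such paths. Otherwise, put the vertices of a maximal disjoint family into $X$. Assign heights to the $\mathcal D_i$ that do not decrease along $\to$, and that are equal exactly within strong components of this relation.

Let $h^+(\xi)$ and $h^-(\xi)$ be the heights reached by independent forward and backward random walks of $r-1$ steps from $\xi$. Use height zero outside $\bigcup\mathcal D_i$. Let $a(\xi)$ and $b(\xi)$ be their expectations.

By (a), one further step changes the height with probability $o(1)$. Hence, up to $o(1)$, the value $a(\xi)$ is the average of $a$ over the out-neighbours of $\xi$, and $b(\xi)$ is the average of $b$ over its in-neighbours. If an arc $\xi\to\xi'$ avoids $X$, then with probability $1-o(1)$ the random extensions form paths avoiding $X$, and so
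$$h^-(\xi)\le h^+(\xi),\qquad h^-(\xi)\le h^+(\xi').\tag{1}$$

We claim that both inequalities are equalities with probability $1-o(1)$. Fix an arc avoiding $X$, with positions indexed by $\mathbb Z_r$. For $I\subseteq\mathbb Z_r$, choose $(S_p)_{p\in\mathbb Z_r}\in\mathcal F$ uniformly among the arcs that agree with the fixed arc on $I$. There are $\Theta(n^{s(r-|I|)})$ choices. Take $g$ uniform, and put
$$\xi_p=((S_{p+1},\dots,S_{p+r-1}),g),\qquad a_p=\lim\mathbb E\,a(\xi_p),\qquad b_p=\lim\mathbb E\,b(\xi_p).$$
We show by induction on $|I|$ that these $2r$ numbers are equal. For $I=\emptyset$ this follows from (a). Otherwise we have three relations.

* For all $p$, (1) gives $b_p\le a_{p+1}$.
* For $p\notin I$, the block $S_p$ is uniform given the others. So $a_p=a_{p+1}$ and $b_p=b_{p-1}$.
* For $p\in I$, the distribution of $\xi_p$ has bounded density with respect to its distribution for $I\setminus\{p\}$. So induction and (1) give $a_p=b_p$.

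For cyclically consecutive $i,i'\in I$, it follows that
$$a_i=b_i=\dots=b_{i'-1}\le a_{i'}=\dots=a_{i+1}.$$
Going round the cycle forces equality throughout. The case $I=\mathbb Z_r$ proves the claim.

By independence, $h^+(\xi)$ and $h^-(\xi)$ are therefore concentrated on one common value. This value is constant along every arc avoiding $X$, and hence along every walk avoiding $X$.

Lift the given walk to a walk from $\xi$ to $\xi'$. Then $\xi$ has $\Omega(n)$ disjoint forward extensions into some $\mathcal D_i$, and $\xi'$ has $\Omega(n)$ disjoint backward extensions into some $\mathcal D_j$ of the same height. Follow a chain $i\to\dots\to j$, joining its successive paths by (a). This gives a bounded path from $\xi$ to $\xi'$ whose interior avoids any prescribed bounded set.

Finally, form $R$ from a random set containing each vertex with probability $1/\log n$, together with an unbounded but $o(n)$ number of disjoint paths for each relation $i\to j$. We used polynomially many families of $\Omega(n)$ disjoint bounded sets. By Chernoff's bound, $R$ can be chosen to contain unboundedly many members of each. ∎

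## 4. An embedding lemma

Let $X_0$ be bounded, and let $\mathcal P$ partition $V_0=V\setminus X_0$ into boundedly many dense parts. Index vectors ignore $X_0$. Let $\mathcal T\subseteq\mathcal F$ be systems in $H-X_0$. Let $E$ be the set of index vectors attained by a dense family of arcs of $\mathcal F$, and define $F\subseteq E$ in the same way for $\mathcal T$.

Choose an integer $M\ge1$ with $M\mathbb Z^{\mathcal P}\cap\operatorname{span}E\subseteq\mathbb ZE$. Apply Lemma 4(b) to $\mathcal F$ with $\lambda=\mathbf i\bmod M$, and call the resulting bounded set $X(\mathcal F,\mathcal P)$.

A *cover* of $V'\subseteq V_0$ is a function $f:V'\to[0,1]$ with $f(e)\ge1$ for almost all arcs $e\in\mathcal T$ inside $V'$. Here and below, functions on vertices are extended to sets by summation.

**Lemma 5.** *Let $X\supseteq X_0\cup X(\mathcal F,\mathcal P)$ be bounded. Then $H$ has a Hamilton $\ell$-cycle provided the following conditions hold.*

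* **(A)** *For some $\beta$, any two vertices in the same part are joined by $\beta n^7$ walks of length $8$ in $G(\mathcal T,\beta n^{k-1})$.*
* **(B)** *For some $\varepsilon$, if $|V'|\ge(1-\varepsilon)n$ and $\mathbf i(V')$ is within $o(n)$ of $\operatorname{span}F$, then every cover $f$ of $V'$ has $f(V')\ge|V'|/k-o(n)$.*
* **(C)** *All arcs of $\mathcal F$ have index vectors in $\operatorname{span}E$, and all arcs of $\mathcal T$ have index vectors in $\operatorname{span}F$. Moreover*
$$\mathbf i(V)=\sum_{\mathbf v\in E}n_{\mathbf v}\mathbf v+O(1),$$
*where all $n_{\mathbf v}$ are positive and unbounded, and $n_{\mathbf v}=o(n)$ for $\mathbf v\notin F$.*
* **(D)** *There is a closed walk $W$ with $\mathbf i(V)-\mathbf i(W)\in\mathbb ZE$, consisting alternately of paths $J_i$ and of $\mathcal F$-walks avoiding $X$, called stretches. The $J_i$ are disjoint, bounded in number and length, have at least $2r$ blocks each, and cover $X$. Every component of $\mathcal F-X$ contains a stretch.*

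*Proof.* Take $R$ from Lemma 4(b). All objects in Steps 1–3 are chosen disjoint from one another, from $R$ and from the $J_i$.

**Step 1: adjustable paths.** For each $\mathbf v\in E\setminus F$, take a dense family of arcs of $\mathcal F$ with one shape and index vector $\mathbf v$. Prune it to a dense family in which every block of every arc has $\Omega(n^s)$ replacements. It contains a blow-up with $2t$ disjoint blocks in each position, for some unbounded $t\le n_{\mathbf v}$.

Use $t$ blocks from each position to start a path, and reserve the others. Extend the path greedily until its index vector is $\lfloor n_{\mathbf v}\rfloor\mathbf v$. We can later change this vector by any bounded integer multiple of $\mathbf v$ without changing the end states.

**Step 2: absorbing paths.** Let $S=\{x_1,\dots,x_k\}$ have index vector in $F$. An *absorber* for $S$ consists of the following disjoint $\mathcal T$-paths.

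* A path $e'e''$ formed from two arcs, such that $e'ee''$ is also a $\mathcal T$-path for some arc $e$ with vertices $x_1',\dots,x_k'$. Here $x_i'$ lies in the same part as $x_i$.
* For each $i$, eight paths of $2r-1$ blocks, associated with a sequence $x_i=u_0,u_1,\dots,u_8=x_i'$. The middle block of the $j$th path contains $u_j$, and replacing $u_j$ by $u_{j-1}$ gives another $\mathcal T$-path.

Making all the replacements and inserting $e$ absorbs $S$ and preserves all end states.

By (A) and supersaturation, the absorbers for each $S$ form a uniformly dense family of $b$-tuples, for a constant $b$. Apply Lemma 4(a) to $\mathcal T$ with the trivial group. In almost all absorbers, each path has both ends in one set $\mathcal D_i$. Keep only these absorbers.

Choose each $b$-tuple with probability $\rho n^{1-b}$, for small $\rho$, and discard overlapping tuples and non-absorbers. The expected number of overlapping pairs is $O(\rho^2n)$. We obtain at most $2\rho n$ disjoint absorbers, including $\gamma n$ for each $S$, for some $\gamma>0$. By Lemma 4(a), we can join their paths greedily into boundedly many $\mathcal T$-paths with at most $\varepsilon n/4$ vertices in total.

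Also set aside a set $Z$ with $\mathbf i(Z)=\lfloor\gamma'n\rfloor\sum_{\mathbf v\in F}\mathbf v$, where $\gamma'\ll\gamma,\varepsilon$.

**Step 3: covering almost everything.** Fix $\eta\ll\gamma'$. By (C), the set $V'$ of remaining vertices satisfies the assumptions of (B).

Regard the arcs of $\mathcal T$ in $V'$ as ordered $k$-tuples. Apply the weak regularity lemma [1], whose proof is unchanged for ordered tuples, with a parameter $\varepsilon'\ll d,\eta$. It splits all but $\varepsilon'n$ vertices of $V'$ into a bounded number $t\ge1/\varepsilon'$ of clusters of equal size $m$. All but $\varepsilon't^k$ tuples of clusters are regular, meaning that their density changes by at most $\varepsilon'$ on passing to subsets of size at least $\varepsilon'm$. The reduced $k$-graph consists of the sets of clusters having a regular ordering of density at least $d$.

Suppose that, for every $d>0$, the reduced $k$-graph had a fractional vertex cover of weight at most $(1-\eta/2)t/k$. Pulling these covers back to $V'$ and diagonalising would contradict (B). So, by LP duality, for some $d$ it has a fractional matching $(x_e)$ of at least this size.

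In a regular tuple, any subsets of size $\eta m/8$ contain a $\mathcal T$-path of linear length, by pruning and greedy extension as in Step 1. For each reduced edge $e$, remove such paths until $(1-\eta/4)x_em+O(1)$ vertices have been used in each of its clusters. This covers all but $\eta n$ vertices of $V'$ with boundedly many $\mathcal T$-paths.

**Step 4: connecting.** Assign each path from Steps 1–3 to a stretch in its component of $\mathcal F-X$. At the start of each stretch, insert a closed walk in $\mathcal F-X$ along all its assigned paths, repeated $M$ times. This does not change the label. Keep the first traversal of each assigned path, and replace the intervening walks by disjoint paths using Lemma 4(b).

We obtain a cycle $C$ with $\mathbf i(C)\equiv\mathbf i(W)\pmod M$. For any closed walk, $r$ times its index vector is the sum of the vectors of its windows. Hence $\mathbf i(C)-\mathbf i(W)\in\operatorname{span}E$. By (D) and the choice of $M$, the uncovered set $U$ has $\mathbf i(U)\in\mathbb ZE$.

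By (C) and Step 1, $\mathbf i(U)$ is at bounded distance from $\operatorname{span}F$. So, modulo $\mathbb ZF$, it is a combination of $E\setminus F$ with bounded integer coefficients. Adjust the paths from Step 1 so that $\mathbf i(U)\in\mathbb ZF$.

Now $U\supseteq Z$ and $|U\setminus Z|\le2\eta n$. Since $\eta\ll\gamma'$, the vector $\mathbf i(U)$ is a non-negative integer combination of $F$. Split $U$ into $k$-sets with index vectors in $F$, and absorb them. ∎

## 5. Space barriers force exact structure

Fix a bounded set $X_0$ and a non-empty union $\mathcal C$ of components of $D(H-X_0)$. Put $\Sigma=\Sigma(\mathcal C)$. All vertices in this section lie in $V_0=V\setminus X_0$.

Call a vertex set *small* if its density is less than $2\delta$. Two subsets of a small set, each of density at least $\delta$, have dense intersection.

If an edge is partitioned into $r$ blocks, then either all or none of the $(r-1)$-subfamilies of these blocks lie in $\Sigma$. A *context* $U$ is a family of $r-2$ disjoint blocks. Let $K(U)$ be the family of blocks $S$ outside $U$ with $U\cup\{S\}\in\Sigma$. Both $K=K(U)$ and its complement satisfy
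$$USS'\text{ is an edge}\quad\Longrightarrow\quad(S\in K\iff S'\in K).\tag{2}$$
For an $(s-1)$-set $Y$, write $N(Y)=\{z:Yz\in K\}$.

We say that $U$ *separates* two vertices outside $U$ if they are not twins in $K(U)$. We call $U$ a *pivot* if $K(U)$ has two or three dense twin classes, these cover all but boundedly many vertices, and all but at most one of them are small. A family of blocks is *Latin* if each $N(Y)$ is exactly one twin class, with the vertices of $Y$ removed.

**Lemma 6.** *(a) If $U$ separates $u,u'$, then $d(N(Qu)\setminus N(Qu'))\ge\delta$ for every $(s-2)$-set $Q$ avoiding $Uuu'$.*

*(b) If $U$ is a pivot, then $K(U)$ or its complement is Latin on the union of the dense classes.*

*Proof.* (a) Suppose $Yu\in K$ and $Yu'\notin K$, and let $Q'$ be an $(s-2)$-set disjoint from $UYuu'$. By (2), every completion $z$ of $UYuu'Q'$ has $Q'zu'\in K$ and $Q'zu\notin K$. Applying this once or twice with fresh vertices gives a set $Y$ disjoint from $Q$, with either orientation of $u,u'$. One more application, with $Q'=Q$, proves (a).

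(b) Let there be $q\in\{2,3\}$ dense classes. Fix $Q$ and let $u$ range over the classes. By (a), the sets $N(Qu)$ form an antichain of $q$ unions of classes. So they are all single classes or all complements of single classes. Changing one vertex of $Y$ at a time shows that the same alternative holds for every $N(Y)$. ∎

The next lemma spreads the structure of a single context to all of $\Sigma$.

**Lemma 7.** *If $U$ is a pivot, then any two vertices $u,u'$ in the same dense class of $K(U)$ are twins in $\Sigma$.*

*Proof.* For $r=2$ there is nothing to prove, so let $r\ge3$. All contexts below avoid $u,u'$.

**Claim 1.** *Suppose the vertex sets of $U$ and a context $U'$ satisfy $Uv'=U'v$, where $v'$ lies in a dense class of $K(U)$. Then $U'$ does not separate $u,u'$.*

Put $K'=K(U')$. First let $s\ge3$. Let $K$ be whichever of $K(U)$ and its complement is Latin, and let $A$ be a small class. Since $s-2\ge1$, we can choose $Q$ with $Quv'\in K$, and then $Qu'v'\in K$ as well. For all but boundedly many $z$, we can choose a fresh $(s-2)$-set $Q'$ with $N(Q'z)=A$.

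By (2), almost all completions of $U\,Quv'\,Q'z$ and of $U\,Qu'v'\,Q'z$ lie in $A$. So these sets have a common completion $z'$. Repartitioning the two edges gives
$$Quz\in K'\iff Q'vz'\in K'\iff Qu'z\in K'.$$
The claim follows from Lemma 6(a).

Now let $s=2$, so $\delta>1/4$, and put $K=K(U)$. Outside $Uv'$, colour pairs and vertices by
$$\chi(xy)=(1_K(xy),1_{K'}(xy)),\qquad\chi(z)=(1_K(v'z),1_{K'}(vz)).$$
If $Uv'xyz$ is an edge, then $\chi(xy)=\chi(z)$ by (2). So each colour that occurs is used on a vertex set of density at least $\delta$, and there are at most three colours. The first coordinate takes both values. If there are only two colours, it determines the second coordinate, and Lemma 6(a) proves the claim.

Suppose there are three colours. Fix $x$ and put $\psi(y)=(\chi(y),\chi(xy))$. If $Uv'xyz$ is an edge, then $\psi(z)$ is the reverse of $\psi(y)$. So each value of $\psi$ is taken on a set of density at least $\delta$, and $\psi$ takes only three values. Hence $\chi(xy)$ is a bijective function of $\chi(y)$, and symmetrically of $\chi(x)$.

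Thus the pair colouring is a Latin square of order three, and $K$ consists of one or two of its colours. Vertices of different colours are then not twins in $K$. So $\chi(u)=\chi(u')$, and Lemma 6(a) shows that $u,u'$ are twins in $K'$.

**Claim 2.** *Suppose a context $U_0\cup\{S\}$ separates $x,x'$, and $Y$ is an $(s-1)$-set avoiding $U_0xx'$. Then $U_0\cup\{Yz\}$ separates $x,x'$ for a dense set of vertices $z$.*

Write $[S_1,S_2]$ for the truth value of $U_0\cup\{S_1,S_2\}\in\Sigma$. By Lemma 6(a), choose an $(s-1)$-set $T$ avoiding $Y$ with $[Tx,S]\ne[Tx',S]$. Choose an $(s-1)$-set $T'$ avoiding $Y$ such that $U_0STT'xx'$ is an edge. For any completion $z$ of $U_0YTT'xx'$ we have
$$[Tx,S]=[Tx,T'x']=[Tx,Yz].$$
The same holds with $x$ and $x'$ interchanged, which proves the claim.

**Claim 3.** *Let $S$ be a block of the pivot $U$, and let $Y$ be an $(s-1)$-set avoiding $Uuu'$. For a dense set of $z$, replacing $S$ by $Yz$ gives a pivot in which $u,u'$ still share a dense class.*

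Let $U'$ be any context obtained by such a replacement. Suppose it separates two vertices from one dense class of $K(U)$. By Claim 2, we can replace $Yz$ by $s-1$ vertices of $S$ and one fresh vertex, keeping those two vertices separated. This contradicts Claim 1. So, up to boundedly many vertices, the classes of $K(U')$ are unions of dense classes of $K(U)$.

Pick $x,x'$ outside $Y$ in different dense classes of $K(U)$, taking both classes small if there are three. By Claim 2, a dense set of choices of $z$ makes $U'$ separate $x,x'$. Each such $U'$ is a pivot, which proves the claim.

To finish, suppose that some context $U^*$ separates $u,u'$. Put $t=(r-2)s$, and choose fresh vertices $z_1,\dots,z_{t+1}$ in order. As we go, replace the blocks of $U$ one at a time by
$$\{z_1,\dots,z_s\},\ \{z_{s+1},\dots,z_{2s}\},\ \dots$$
and the blocks of $U^*$ by
$$\{z_2,\dots,z_{s+1}\},\ \{z_{s+2},\dots,z_{2s+1}\},\ \dots.$$
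Since $s\ge2$, each new vertex completes at most one of these blocks. By Claims 2 and 3, we can therefore keep $U^*$ separating $u,u'$, and keep $U$ a pivot with $u,u'$ in one dense class. Choose $z_{t+1}$ in a dense class of the final pivot. The two final contexts contradict Claim 1.

So replacing a vertex by an unused vertex of its class always preserves membership in $\Sigma$. The effect of any transposition within the class can be produced by at most three such replacements. ∎

For a bounded function $w$ on the vertices, put $\bar w=\lim w(V_0)/n$. The *essential infimum* of a function on a dense family is the infimum of the $t$ for which the members of value at most $t$ are dense. A *weighting* is a bounded function $w\ge0$ with essential infimum $0$ and $\bar w>0$.

Put $m(w)=\sup\{t:d(\{w\ge t\})\ge\delta\}$. For each $\eta$, every $(k-1)$-set has a dense set of completions of weight less than $m(w)+\eta$.

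We write $O^iA^j$ for the blocks with $i$ vertices in $O$ and $j$ in $A$.

**Lemma 8.** *Let $w$ be a weighting and let $K=K(U)\ne\emptyset$. Suppose the essential infimum of $w(SS')$, over $S,S'\in K$ with $USS'$ an edge, exceeds $\bar w/\delta$. Then:*

* *the twin classes of $K$ are $O,A$ or $O,A,B$, each of density at least $\delta$, with $A$ and $B$ small;*
* *$K$ is Latin, and contains $O^{s-1}A$ and, if $B$ exists, $O^{s-2}B^2$;*
* *the essential infimum of $w$ is zero on $O$ and positive on the other classes.*

*Proof.* By (2), $K$ is dense and every $N(Y)$ has density at least $\delta$. Let $\mu$ be the essential infimum of $w$ on $K$, and put $m=m(w)$.

Extend a member of $K$ by $s-1$ vertices of nearly zero weight and a light completion. This shows that $\mu\le m$ and $\bar w/\delta<\mu+m$. Hence the mean of $\min(w,\mu)$ is at most
$$\bar w-\delta(m-\mu)<2\delta\mu.$$
In particular, $\mu>0$. For small $\eta$, put $f=0$ where $w<\eta$, and $f=\min\{1,w/(\mu-2s\eta)\}$ elsewhere. Then $\bar f<2\delta$, the set $Z=\{f=0\}$ is dense, and $f(S)\ge1$ for almost all $S\in K$.

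For almost every $(s-1)$-set $Y\subseteq Z$, almost all of $N(Y)$ lies in the small set $\{f=1\}$. Fix such a $Y$. We claim that, for any $(s-1)$-set $Y'$ disjoint from $Y$, the sets $N(Y)$ and $N(Y')$ are equal or disjoint outside $YY'$.

Indeed, if $UYY'zz'$ is an edge, then (2) gives
$$z\in N(Y)\iff z'\in N(Y'),\qquad z\in N(Y')\iff z'\in N(Y).$$
So if the two sets meet, then $d(N(Y)\cap N(Y'))\ge\delta$. If they differ, then $d(N(Y)\setminus N(Y'))\ge\delta$. Both cannot happen, because $N(Y)$ is small.

Choose an $(s-2)$-set $Q\subseteq Z\setminus Y$ such that almost all edges $xz$ of the graph $\Lambda=\{xz:Qxz\in K\}$ satisfy $f(xz)\ge1$. Almost every such $Q$ will do. Work outside $UYQ$, and put $A=N(Y)$.

By the claim, the $\Lambda$-neighbourhood of each vertex $x$ is either $A\setminus\{x\}$ or disjoint from $A$. Let $O$ be the set of vertices of the first kind. It contains almost all of $Z$, because $\{f=1\}$ is small. In particular it contains a vertex outside $A$, so every vertex of $A$ is of the second kind. Thus $O$ and $A$ are the two sides of a complete bipartite component of $\Lambda$.

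Let $B$ be the set of remaining vertices, and suppose it is non-empty. Then $\Lambda[B]$ has minimum degree at least $\delta n-O(1)$. Let $t$ be the essential infimum of $f$ on $B$. A typical vertex with $f$-value near $t$ has a neighbourhood of density at least $\delta$ on which $f$ is at least about $1-t$. If $d(B)\ge2\delta$, then $B$ contributes at least $\delta(1-t)+\delta t=\delta$ to $\bar f$. The set $A$ also contributes at least $\delta$, which is a contradiction. So $B$ is small.

By Lemma 6(a), two non-twins in $B$ would give two disjoint subsets of $B$ of density at least $\delta$. Hence $B$ is a twin class and $\Lambda[B]$ is complete. Lemma 6(a) also shows that $O$ and $A$ are twin classes.

Repeat the argument with new sets $Y,Q\subseteq O$, disjoint from the old ones. This places the omitted vertices in these classes too, and shows that $K$ contains $O^{s-1}A$ and $O^{s-2}B^2$. Since $N(Y)$ is a single class, $K$ is Latin by Lemma 6(b). Finally, almost all of $Z=\{w<\eta\}$ lies in $O$, which gives the last assertion. ∎

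A *barrier* for $\mathcal C$ is a weighting $w$ whose essential infimum on the arcs of $\mathcal C$ is at least $k\bar w$. This condition ignores negligible families of arcs. The next lemma turns it into an inequality for every arc.

**Lemma 9.** *Let $w$ be a barrier. Then $\Sigma$ has two or three twin classes, each of density at least $\delta$. On each class, let $w^*$ be the essential infimum of $w$ there. Then $w^*$ is a barrier, and*
$$w^*(e)\ge k\overline{w^*}\qquad\text{for every arc }e\in\mathcal C.$$
*If $e$ minimises $w^*$, and $U$ is obtained by deleting two $w^*$-heaviest blocks of $e$, then $K(U)$ is as in Lemma 8, with the classes of $\Sigma$.*

*Proof.* Let $\omega\ge k\bar w$ be the essential infimum of $w$ on $\mathcal C$. Since $\delta>1/(2s)$, we have $2\omega/r\ge2s\bar w>\bar w/\delta$. Choose $\eta$ with $2\omega/r-2\eta>\bar w/\delta$.

Call a context $U$ *light* if $K(U)\ne\emptyset$ and $w(U)\le(1-2/r)\omega+\eta$. Almost all arcs have weight at least $\omega-\eta$, so Lemma 8 applies to almost all light contexts. Light contexts are dense: take the arcs of weight at most $\omega+\eta$ and delete their two heaviest blocks.

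Apply Lemma 7 to two disjoint contexts satisfying Lemma 8. It shows that every vertex lies in one of two or three dense twin classes of $\Sigma$. It also shows that every context satisfying Lemma 8 has exactly these classes. In particular, $w^*$ is a weighting.

Let $e=S_1S_2U$ minimise $w^*$, with $S_1,S_2$ heaviest. Then $w^*(e)\le\omega$, so $w^*(U)\le(1-2/r)\omega$. Replacing the vertices of $U$ by twins of nearly minimal weight gives a dense family of light contexts. Lemma 8 applies to one of them, so by symmetry $K(U)$ has the stated form.

Fix $z\in S_1$, and replace the other vertices of $e$ by twins of nearly minimal weight. Since $K(U)$ is Latin, every completion of the resulting $(k-1)$-set lies in the class of $z$. With $m'=m(\max(w-w^*,0))$, this gives $\omega\le w^*(e)+m'$. Therefore
$$w^*(e)\ge k\bar w-m'\ge k\overline{w^*}+(k\delta-1)m'\ge k\overline{w^*}.\qquad∎$$

Now let $w$ be a barrier that is constant on the twin classes, and take shapes with respect to these classes. An arc of $\mathcal C$, or its shape, is *tight* if its weight is $k\bar w$. Let $\mathcal A(\sigma)$ consist of all arcs of $H-X_0$ whose shape is a rotation of $\sigma$.

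**Lemma 10.** *Suppose every class meets a tight arc. After scaling, $w$ has values $w_O=0$ and $w_A=1$, and $\frac12\le w_B<1$ if $B$ exists. The following hold for every tight shape $\sigma$.*

*(a) Its blocks are of the forms $O^s$, $O^{s-1}B$, $O^{s-1}A$ and, only if $w_B=\frac12$, $O^{s-2}B^2$. Call the last two forms heavy. At least two blocks are heavy. In any arc of shape $\sigma$, a heavy block can be replaced by one of the form $O^{s-1}A$ that avoids any given bounded set.*

*(b) Call a class forced if it meets a heavy block of $\sigma$. If a $(k-1)$-set has the index vector of $\sigma$ minus one vertex of a forced class, then all its completions lie in that class.*

*(c) Let $X$ be bounded. Any two arcs of shape $\sigma$ avoiding $X$ are linked by a sequence of such arcs, each differing from the next in one block. In particular, $\mathcal A(\sigma)-X$ is connected and $\mathcal A(\sigma)\subseteq\mathcal C$.*

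*(d) For some $\beta$, any two vertices of a class occurring in $\sigma$ are adjacent in $G(\mathcal A(\sigma),\beta n^{k-1})$.*

*Proof.* Let $S_1S_2U$ be tight, with $w(S_1)\ge w(S_2)$ the two largest block weights. By Lemma 9, $K(U)$ is Latin. We can therefore replace $S_1$ by a block with any index vector occurring in $K(U)$: choose $s-1$ of its vertices and take a completion. By minimality, both $S_1$ and $S_2$ have the least weight $\mu$ in $K(U)$.

Every member of $K(U)$ has a vertex in $A$ or two vertices in $B$. So $\mu=\min(w_A,2w_B)$, or $\mu=w_A$ if there is no $B$. Also $s\bar w\le\mu$. When $B$ exists, it follows that
$$w_A+w_B\le\bar w/\delta<2\mu\le2w_A.$$
Thus $w_B<w_A$, and the names of the classes do not depend on $U$. Some tight arc meets $A$, so $w_A=\mu$. This proves the stated values and (a). Any two heavy blocks can serve as $S_1,S_2$, so (b) follows from the Latin property.

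Each heavy block has a vertex in a small forced class. Let $z$ be such a vertex in an arc of shape $\sigma$. Let $u\ne z$ be another vertex of the arc, and let $u'$ be an unused twin of $u$. Delete $z$, and consider the two $(k-1)$-sets containing $u$ and $u'$ respectively. By (b), they have a dense set of common completions $z'$. The other $k-2$ vertices can be chosen freely within their classes, which proves (d).

For (c), we may pass through a third arc and assume that the two arcs are disjoint. Change $z$ to $z'$, and then $u$ to $u'$. In this way, set every vertex other than the one in the position of $z$ to its target. Change that vertex last. ∎

Call a tight shape *regular* if $O$ is forced. Each of its blocks then meets a forced class, so $\mathcal A(\sigma)$ is a system by (b). An irregular tight shape occurs only when $s=2$ and all its heavy blocks are of the form $B^2$.

## 6. Proof of Theorem 3

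Apply Lemma 4(b) to the system of all arcs of $H$, with the trivial group, and call the resulting bounded set $X_0$. By that lemma, each component of $D(H-X_0)$ stays connected when boundedly many further vertices are deleted.

**Lemma 11.** *Suppose a non-empty union $\mathcal C$ of components of $D(H-X_0)$ has no barrier. Then (A), (B) and (C) hold for $\mathcal T=\mathcal F=\mathcal C$ and some partition $\mathcal P$ into dense parts. Moreover, $\mathcal P$ coarsens a partition generated by boundedly many $L$-basic sets.*

*Proof.* **(A).** In any arc of $\mathcal C$, we may replace a block by $s-1$ arbitrary unused vertices and a completion. Since $s\ge2$, every vertex therefore lies in $\Omega(n^{k-1})$ arcs of $\mathcal C$. In each of these it has $\delta n-O(1)$ replacements. So $G=G(\mathcal C,\beta n^{k-1})$ has minimum degree at least $\beta n$, for some $\beta$.

We use dependent random choice, as in [7]. Choose $t\ge1/\beta$ with $(1-\beta/2)^t\le\beta/2$, and put $\eta=\beta^2/(8t^2)$. Call an ordered pair *poor* if it has fewer than $\eta^2n$ common neighbours. All but $\eta n$ vertices have at most $\eta n^2$ poor pairs in their neighbourhood. Choosing at random, we find $t$ such vertices $x_i$ whose neighbourhoods cover all but $\beta n/2$ vertices.

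Let $Z_i$ be the basic set of vertices having at least $\beta n/(2t)$ common neighbours with $x_i$. By the minimum degree condition, these sets cover $V_0$. Counting walks of length two from $x_i$ shows that each $Z_i$ is dense. Any two vertices of $Z_i$ are joined by at least $\eta^3n^3$ walks of length four.

Take the partition generated by the $Z_i$. Merge each negligible part into a dense part that lies in a common $Z_i$ with it. Joining two walks of length four at a vertex of that dense part proves (A).

**(C).** Let $\mathbf y=\lim k\,\mathbf i(V)/n$. Then $\mathbf y$ lies in the interior of the cone generated by $E$. Otherwise a separating functional, shifted to have minimum zero, would be a barrier. So $E=F$ spans the whole space, and (C) holds.

**(B).** Suppose (B) fails for every $\varepsilon$. Take a set $V'$ with $|V'|\ge(1-\varepsilon)n$, and a cover $f$ whose average on $V'$ has limit below $1/k$. Let $t<1/k$ be its essential infimum. Replace $f$ by
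$$\min\{1,\ \max(f-t,0)/(1-kt)\}.$$
This is still such a cover, and now its essential infimum is zero.

For $\varepsilon<\delta/4$, the set $\{f\ge3/(4r)\}$ has density at least $\delta/2$. Otherwise we could replace each block of an arc by $s-1$ vertices of $V'$ with $f<1/(4k)$ and a completion in $V'$ with $f<3/(4r)$. This would give a dense family of arcs with $f(e)<1$.

Extend $f$ by $1$ outside $V'$, and diagonalise as $\varepsilon\to0$. We obtain a cover of $V_0$ with mean at most $1/k$ that is at least $3/(4r)>1/k$ on a dense set. Subtracting its essential infimum and truncating at zero gives a barrier, a contradiction. ∎

### Choosing the tour

For each of the boundedly many non-empty unions $\mathcal C$ of components, define a partition $\mathcal P_{\mathcal C}$. Use Lemma 11 if $\mathcal C$ has no barrier, and use the twin classes of $\Sigma(\mathcal C)$ otherwise.

Consider all systems $\mathcal F$ that either equal $\mathcal C$ or consist of all arcs of $H-X_0$ with prescribed $\mathcal P_{\mathcal C}$-shapes. Let $X$ be a non-empty bounded set containing $X_0$ and all the sets $X(\mathcal F,\mathcal P_{\mathcal C})$, over all $\mathcal C$.

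Let $\mathcal P^*$ be generated by the singletons of $X$ and the basic sets defining all the $\mathcal P_{\mathcal C}$. Since $H$ passes test $L$, it has a $(\mathcal P^*,L)$-tour $W$.

Now let $\mathcal C$ be the union of the components containing unboundedly many windows of $W$, and put $\mathcal P=\mathcal P_{\mathcal C}$. All but boundedly many windows lie in $\mathcal C$. From now on, index vectors and shapes refer to $\mathcal P$.

Each vertex of $X$ occurs exactly once in $W$, so the windows meeting $X$ are rare. Mark these windows, and possibly boundedly many other rare windows. From both ends of each unbounded gap between consecutive marked windows, trim a bounded number of steps, at least $2r$. Call what remains a stretch. By (T2), the rest of $W$ consists of disjoint bounded paths covering $X$.

This proves (D) for $\mathcal F=\mathcal C$. If $\mathcal C$ has no barrier, then Lemmas 5 and 11 give a Hamilton cycle, a contradiction. So we may assume that $\mathcal C$ has a barrier.

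### The case of a barrier

Let $\mathcal N$ be the set of shapes occurring unboundedly often in $W$, and let $\mathcal N_1$ consist of those occurring $\Omega(n)$ times. By Lemma 9, there is a barrier constant on the classes. There are two cases.

* **Case I.** Some such barrier makes every shape in $\mathcal N$ tight. Let $w$ be this barrier.
* **Case II.** Otherwise, let $w$ be any such barrier.

Put $\mathbf y=\lim k\,\mathbf i(V)/n$. By (T1), $\mathbf y$ is a convex combination of the vectors of $\mathcal N_1$, with positive coefficients. By Lemma 9, all shapes in $\mathcal N_1$ are therefore tight. Every class occurs in one of them, so Lemma 10 applies.

For a set $\mathcal S$ of tight shapes, form $\mathcal S^+$ as follows. Keep the regular shapes. Replace each irregular shape by all the shapes obtained by changing one or more of its blocks $B^2$ to $OA$. These new shapes are tight and regular, by Lemma 10(a). Put
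$$\mathcal T=\bigcup_{\sigma\in\mathcal N_1^+}\mathcal A(\sigma),\qquad
\mathcal F=\begin{cases}\bigcup_{\sigma\in\mathcal N^+}\mathcal A(\sigma)&\text{in Case I,}\\ \mathcal C&\text{in Case II.}\end{cases}$$
We verify the hypotheses of Lemma 5.

We first show that
$$\mathbf y\in\operatorname{relint}\operatorname{conv}F,\qquad\mathbf i(\sigma)\in\operatorname{span}F\quad\text{for }\sigma\in\mathcal N_1.\tag{3}$$
This is immediate if $\mathcal N_1$ has no irregular shape. Whenever irregular shapes exist, the tight vectors lie on a line through $\mathbf y$, parametrised by the $A$-coordinate. Write $\mathbf v_j$ for the point with $A$-coordinate $j$. Irregular shapes have vector $\mathbf v_0$, and their replacements include $\mathbf v_1$ and $\mathbf v_2$.

The $A$-coordinate of $\mathbf y$ is at least $k\delta>1$. If $\mathcal N_1$ contains an irregular shape, then it also contains a regular shape on the other side of $\mathbf y$. Together with $\mathbf v_1\in F$, this proves (3).

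**(A)** follows from Lemma 10(d), since by (3) every class occurs in $\mathcal T$.

**(B).** Take $\varepsilon<\delta-1/k$ sufficiently small. By (3), any $V'$ as in (B) has $\mathbf i(V')$ within $o(n)$ of the cone generated by $F$.

Let $f$ be a cover of $V'$, and let $f^*$ record its essential infima on the classes. Let $m$ be the supremum of the $t$ for which $\{f-f^*\ge t\}$ has density at least $1/k$.

Take a shape of $\mathcal T$ with vector $\mathbf v$. Choose $k-1$ vertices of nearly minimal $f$-value, omitting one in a forced class. By Lemma 10(b), they have a dense set of completions in $V'$ that lie in this class and satisfy $f-f^*<m+\eta$. Hence $f^*(\mathbf v)\ge1-m$ for every $\mathbf v\in F$. It follows that
$$f(V')\ge(1-m)\frac{|V'|}k+\frac{mn}k-o(n)\ge\frac{|V'|}k-o(n).$$

**(C).** Let $\Gamma=\operatorname{cone}E+\mathbb R\mathbf y$. We claim that
$$\mathbf i(\sigma)\in\Gamma\quad\text{for }\sigma\in\mathcal N,\qquad\sum_{\sigma\in\mathcal N}\mathbf i(\sigma)\in\operatorname{relint}\Gamma.\tag{4}$$

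In Case I with no irregular shape in $\mathcal N$, the set $E$ is exactly the set of vectors of $\mathcal N$, so (4) holds. In Case I with an irregular shape, $\Gamma/\mathbb R\mathbf y$ is a line or a half-line. In this quotient, $\mathbf v_0$ is non-zero and is a positive multiple of $\mathbf v_1\in E$. So (4) holds again.

In Case II, let $\phi\ne0$ be a linear functional that is non-negative on $\Gamma$. Viewed as a function on vertices, it has mean zero, and $\phi-\min\phi$ is a barrier. By Lemma 9, $\phi(\mathbf i(\sigma))\ge0$ for all $\sigma\in\mathcal N$. By the definition of Case II, the inequality is strict for some $\sigma$. This proves (4), and also shows that $E$ spans the whole space.

The span conditions in (C) now hold in both cases, since regular shapes are dense.

Let $m_\sigma$ count the windows of shape $\sigma$. Choose an unbounded $t=o(n)$ with $t\le m_\sigma$ for all $\sigma\in\mathcal N$. By (T1),
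$$r\,\mathbf i(V)=t\sum_{\mathcal N}\mathbf i(\sigma)+\sum_{\mathcal N\setminus\mathcal N_1}(m_\sigma-t)\mathbf i(\sigma)+\sum_{\mathcal N_1}(m_\sigma-t)\mathbf i(\sigma)+O(1).$$
By (4), the first two sums equal a combination of $E$ with all coefficients positive, unbounded and $o(n)$, plus a multiple of $\mathbf y$. This multiple and the third sum together lie in $\operatorname{span}F$ and equal $(n/s)\mathbf y+o(n)$. By (3), they form a positive combination of $F$. This proves (C).

**(D).** Case II was handled when we chose the tour. In Case I, also mark the boundedly many windows whose shape is not in $\mathcal N$. These windows are rare. All windows in the stretches are now tight. A stretch with only regular windows is already an $\mathcal F$-walk.

Consider a stretch with an irregular window. Its windows all have the same weight, so its block weights are $r$-periodic. Trim it so that each end state omits a heavy position. Complete both end states by blocks $OA$, and then change their other heavy blocks to $OA$. Join the two resulting arcs using Lemma 10(c), avoiding $X$ throughout.

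A change of one block corresponds to a walk of $r$ steps. So we obtain an $\mathcal F$-walk with the same end states, the same periodic block weights, and the same length modulo $r$. Use it in place of the stretch. This changes $\mathbf i(W)$ by an integer combination of $\mathbf v_1$ and $\mathbf v_2-\mathbf v_1=\mathbf i(OA)-\mathbf i(B^2)$, which lies in $\mathbb ZE$.

Each shape in $\mathcal N^+$ either occurs in an unchanged stretch or has the same cyclic block weights as a changed one. By Lemma 10(a) and (c), every component of $\mathcal F-X$ therefore contains a stretch. This proves (D).

Lemma 5 now gives a Hamilton $\ell$-cycle in $H$. This contradiction proves Theorem 3. ∎

## 7. Proof of Theorem 2

The claimed bound is $(r-2)/(2k)$. For $r\le4$ it is at most $1/k$, so the result follows from [9]. Let $r\ge5$. In this section, $O(1)$ depends only on $k$.

We reduce from the independent set problem in graphs of maximum degree three, which is NP-complete [6]. Given a large such graph $G$ and $T\le|V(G)|$, we construct a $k$-graph $H$ of minimum codegree at least $\delta n$ such that
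$$\alpha(G)\ge T\ \Longrightarrow\ H\text{ has a Hamilton }\ell\text{-cycle}\ \Longrightarrow\ \alpha(G)\ge T-O(1).\tag{5}$$
This suffices. Replace $G$ by $C$ disjoint copies and $T$ by $CT$, for a large constant $C$.

### The construction

Put $m=r|V(G)|^2$ and $N=m+3+r+(r+1)T+j$, where $0\le j<r$ is chosen so that $r\mid N$. Take disjoint blocks $S_1,\dots,S_N$ in cyclic order, with union $V$, and write $e_i=S_i\cdots S_{i+r-1}$.

Choose $P,Q\subseteq V$ with $|S_i\cap P|=a_i$ and $|S_i\cap Q|=b_i$, where $a_i,b_i\in\{0,1\}$ are defined as follows.

* We set $a_i=0$ exactly when $i=r$, or when $r<i\le m+3$ and $i\equiv2,3\pmod r$.
* For $i\le m+3$, we set $b_i=0$ exactly when $i\equiv3\pmod r$, or when $r$ is odd and $i\equiv2\pmod r$. Each period then has an odd number $q\in\{r-2,r-1\}$ of ones.
* The remaining values $b_{m+4},\dots,b_N$ form the word $0^{r-1}1(0^r1)^T0^j$.

Among the blocks with $a_i=b_i=1$, let the $P$-vertex and the $Q$-vertex coincide in half, rounded down, and differ in the others. Since $s\ge2$, each of the four regions determined by $P$ and $Q$ has size at least $\big(\frac{r-2}{2k}-o(1)\big)n$.

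For each $u\in V(G)$, choose a $k$-set $f_u\subseteq S_{2r}\cdots S_m$ with $r$ vertices in $P\setminus Q$ and the rest outside $P\cup Q$. Arrange that $|f_u\cap f_{u'}|$ is $1$ for adjacent $u,u'$ and $0$ for other distinct pairs. Fix $v_1\in S_1$ and $v_2\in S_{m+3}$.

Call a $k$-set $e$ *wrong* if $|e\cap P|\not\equiv r\pmod2$. The wrong sets among the $e_i$ are exactly
$$e_1,\ e_2,\ e_4,\ e_5,\ \dots,\ e_r\quad\text{and}\quad e_{m+3},\tag{6}$$
one in each residue class modulo $r$. The edges of $H$ are:

1. the $k$-sets that are not wrong and meet $Q$ in an odd number of vertices;
2. the $k$-sets that are not wrong and contain $v_1$ or $v_2$;
3. the $r$ sets in (6);
4. the sets $f_u$.

Every $(k-1)$-set is completed to an edge of type 1 by all the remaining vertices of one region. So the minimum codegree is at least $\delta n$.

### From an independent set to a cycle

Every $e_i$ is an edge of type 1, 2 or 3, except for the $T$ disjoint windows given by the runs $0^r$. Given an independent set of size $T$, exchange these windows with the corresponding disjoint sets $f_u$, preserving the four regions. This permutation fixes $v_1$, $v_2$ and the sets in (6). It turns $S_1,\dots,S_N$ into a Hamilton $\ell$-cycle.

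### From a cycle to an independent set

Let $S_1',\dots,S_N'$ be a Hamilton $\ell$-cycle, with windows $e_i'$.

Each residue class of the $e_i$ partitions $V$ and contains exactly one wrong set. By parity, every perfect matching of $H$ therefore contains a wrong edge. The cycle splits into $r$ perfect matchings, so it uses all the edges in (6).

Two windows at distance $t<r$ share exactly $(r-t)s$ vertices. After rotating and reflecting, we may therefore assume that $e_i'=e_i$ for $i=1,2,4,\dots,r$. These edges determine $S_i'=S_i$ for $i\le2r-1$, except that $S_2S_3$ and $S_{r+2}S_{r+3}$ may each be repartitioned.

The set $S_{r+2}S_{r+3}$ misses $P$. The window $e_3'$ is not wrong, because $e_{m+3}$ is disjoint from $S_1\cdots S_{2r-1}$. It follows that $S_3'$, and hence also $S_2'$, contains exactly one vertex of $P$. So $S_1',\dots,S_{r-1}'$ all meet $P$ oddly.

Let $v_2\in S_p'$, where $2r\le p\le N$. None of the windows $e_{p+1}',\dots,e_N'$ is wrong. Working backwards, all of $S_{p+1}',\dots,S_N'$ meet $P$ oddly.

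Next consider the windows $e_{r+1}',\dots,e_{p-r}'$. None is of type 2 or 3. By induction, each is of type 1: its first $r-1$ blocks meet $Q$, which excludes type 4, and the parities of its last block are then determined. Throughout this range the parities are $r$-periodic. Each period has $r-2$ blocks meeting $P$ oddly and $q$ blocks meeting $Q$ oddly.

Counting the vertices of $P$ gives
$$N-\frac{2m}r+O(1)=|P|\ge N-\frac{2p}r-O(1),$$
so $p\ge m-O(1)$.

Suppose the cycle uses $t$ of the sets $f_u$. All but $O(1)$ of its other windows meet $Q$. Summing the sizes of the intersections with $Q$ over all windows gives
$$qm+(N-m)-T+O(1)=r|Q|\ge qp+(N-p)-t-O(1).$$
Hence $t\ge T-O(1)$.

Two windows intersect in a multiple of $s\ge2$ vertices, so these $t$ sets $f_u$ are pairwise disjoint. They correspond to an independent set of $G$. This proves (5) and Theorem 2. ∎

## References

1. F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, *Random Structures Algorithms* 2 (1991).
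2. G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, *Adv. Math.* 231 (2012).
3. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964).
4. L. Gan, J. Han and B. Wang, Decision problem for Hamilton 2-cycles in 4-graphs, arXiv preprint, July 2026.
5. F. Garbe and R. Mycroft, Hamilton cycles in hypergraphs below the Dirac threshold, *J. Combin. Theory Ser. B* 133 (2018); arXiv:1609.03101.
6. M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, *Theoret. Comput. Sci.* 1 (1976).
7. W. T. Gowers, A new proof of Szemerédi's theorem for arithmetic progressions of length four, *Geom. Funct. Anal.* 8 (1998).
8. J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, *Trans. Amer. Math. Soc.* 369 (2017).
9. M. Karpiński, A. Ruciński and E. Szymańska, Computational complexity of the Hamiltonian cycle problem in dense hypergraphs, *LATIN 2010*.
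10. P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, *Adv. Math.* 269 (2015).
11. D. Kühn, R. Mycroft and D. Osthus, Hamilton $\ell$-cycles in uniform hypergraphs, *J. Combin. Theory Ser. A* 117 (2010).
12. A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
13. C. Reiher, V. Rödl, A. Ruciński, M. Schacht and E. Szemerédi, Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform hypergraphs, *Proc. London Math. Soc.* 119 (2019).
14. V. Rödl, A. Ruciński and E. Szemerédi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, *Combinatorica* 28 (2008).
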